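\documentclass[preprint]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\PHOM}[1]{\textsc{Planar Hom}\ensuremath{(#1)}}
\newcommand{\PEXT}[1]{\textsc{Planar Ext}\ensuremath{(#1)}}
\newcommand{\Pshom}[1]{\textsc{Planar s-Hom}\ensuremath{(#1)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{frontmatter}

\title{Complexity of planar graph homomorphisms to planar targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a fixed graph $H$, the $H$-colouring problem asks whether a given graph has a homomorphism to $H$. Hell and Ne\v{s}et\v{r}il determined its complexity for every $H$. For planar inputs, hardness has so far been established only for particular families of targets, such as odd cycles, odd wheels and squares of cycles.

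We prove a complete dichotomy for planar targets. If $H$ is a loopless planar graph, then $H$-colouring of planar graphs is polynomial-time solvable when $H$ is bipartite or contains $K_4$, and it is NP-complete in all other cases. The same method shows that extending a partial $H$-colouring of a planar graph is NP-complete for every loopless non-bipartite graph $H$, planar or not. It also shows that the planar s-homomorphism problem is NP-complete for every connected simple planar s-core with at least two edges in which no non-trivial symmetry fixes an edge pointwise. This contains the theorem of Dross, Foucaud, Mitsou, Ochem and Pierron on signed cycles.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A \emph{homomorphism} of a graph $G$ to a graph $H$ is a map $V(G)\to V(H)$ that sends edges to edges. All graphs in this paper are finite and simple. Hell and Ne\v{s}et\v{r}il~\cite{HN90} proved that deciding the existence of a homomorphism to a fixed graph $H$ takes polynomial time if $H$ is bipartite, and is NP-complete otherwise. We are interested in what remains of this theorem in the plane.

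\paragraph{Planar instances}

The problem under study is the following.

\medskip\noindent
\PHOM{H}\\
Instance: A planar graph $G$.\\
Question: Is there a homomorphism of $G$ to $H$?
\medskip

Planarity creates new tractable cases. By the Four Colour Theorem, the answer is always positive if $H$ contains $K_4$. A planar graph maps to the Clebsch graph exactly when it is triangle-free~\cite{N07}, and there are infinitely many targets of this kind~\cite{NO06}. So the proofs of the Hell--Ne\v{s}et\v{r}il theorem cannot be made planar in general.

Hardness has instead been proved one family at a time. The problem is NP-complete for $K_3$~\cite{GJS76}. MacGillivray and Siggers~\cite{MS09} proved the same for odd cycles and for subcubic graphs of girth~$5$. As reported in~\cite{DFMOP}, Hell, Ne\v{s}et\v{r}il and Tardif treated odd cycles, odd wheels and the Penny graph. Dross, Foucaud, Mitsou, Ochem and Pierron~\cite{DFMOP} added the squares of cycles $C_t^2$ with $t\ge6$ and the circular cliques $K_{4t/(2t-1)}$ with $t\ge2$, and they stressed that no dichotomy is known.

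Some neighbouring problems have been classified: planar Boolean constraint satisfaction~\cite{DK15,KKR19} and, recently, the counting of planar graph homomorphisms with non-negative weights~\cite{CMY26,LM26}. These results do not settle \PHOM{H}.

\paragraph{Signed graphs}

A \emph{signed graph} has a sign on each edge, and \emph{switching} at a vertex reverses the signs of the edges at that vertex. An \emph{s-homomorphism} of $G$ to $H$ is a sign-preserving homomorphism to $H$ of some graph obtained from $G$ by switchings. For general inputs, the complexity of the associated decision problem is known for all $H$~\cite{BFHN17,BS18}. Its restriction to planar inputs is denoted \Pshom{H}. The main theorem of~\cite{DFMOP} states that this restriction is NP-complete when $H$ is an even cycle that is \emph{unbalanced}, that is, has an odd number of negative edges.

\paragraph{Our results}

Our main theorem classifies all planar targets. Among them, the Four Colour Theorem accounts for every new tractable case, unless P${}={}$NP.

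\begin{theorem}\label{thm:main}
Let $H$ be a planar graph. If $H$ is bipartite or contains $K_4$, then \PHOM{H} is polynomial-time solvable. Otherwise, it is NP-complete.
\end{theorem}

The Clebsch graph shows that the planarity of $H$ cannot be dropped. It can be dropped if vertices may be precoloured. Let \PEXT{H} ask whether a given partial map from the vertices of a planar graph to $V(H)$ extends to a homomorphism.

\begin{theorem}\label{thm:ext}
For every non-bipartite graph $H$, \PEXT{H} is NP-complete.
\end{theorem}

A signed graph is an \emph{s-core} if it has no s-homomorphism to a proper subgraph. A \emph{switching automorphism} is an automorphism of the underlying graph that preserves the balance of every cycle.

\begin{theorem}\label{thm:signed}
Let $H$ be a connected planar s-core with at least two edges. If the identity is the only switching automorphism of $H$ that fixes both ends of some edge, then \Pshom{H} is NP-complete.
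\end{theorem}

Unbalanced even cycles satisfy this hypothesis, so Theorem~\ref{thm:signed} contains the main theorem of~\cite{DFMOP}.

All three results rest on one hardness criterion, proved in Section~\ref{sec:palette}. Roughly, it says that it is enough to be able to write the vertices of $H$, in any order and up to a common automorphism, around a single face. Theorems~\ref{thm:ext} and~\ref{thm:signed} follow in Section~\ref{sec:applications}. In Section~\ref{sec:planar}, we prove Theorem~\ref{thm:main} by applying the criterion along the decomposition of $H$ into $3$-connected pieces, whose symmetries we view as isometries of the sphere.

Several ingredients come from earlier work. Passing to a minimal definable non-bipartite graph, and creating triangles by means of walks of length~$3$, are the opening steps of~\cite{HN90,B05}. The use of orbits in place of constants, and of a disjunction of two equivalences as a source of hardness, appears for non-planar instances in~\cite{BP20,BBKMP}. Lemma~\ref{lem:three} is close in spirit to the triangle configurations of~\cite{BBKMP}. Placing a control vertex in each face is a device of~\cite{MS09,DFMOP}, and storing information in the difference of two vertices is used in~\cite{DK15,DFMOP}.

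\section{Preliminaries}\label{sec:prelim}

In this section and the next, the target $H$ need not be planar. It may also be a signed graph (with sign-preserving homomorphisms), or we may allow precoloured vertices. We fix a group $\Gamma$ of automorphisms of $H$, which is trivial if precoloured vertices are allowed. We call $H$ \emph{hard} if the corresponding problem on planar inputs is NP-hard. All our problems clearly belong to NP.

\subsection{Some definitions}

We write $\Gamma_Z$ for the pointwise stabiliser of $Z$. For a set or relation $R$, we let $\Gamma R=\bigcup_{\gamma\in\Gamma}\gamma R$. If $R$ is binary, then $R(x)=\{y : (x,y)\in R\}$.

A \emph{gadget} is an instance drawn without crossings in a closed disc, with \emph{terminals} $t_1,\ldots,t_n$ in this cyclic order on the boundary. Consecutive terminals may coincide. The gadget \emph{defines} the relation formed by the tuples $(\varphi(t_1),\ldots,\varphi(t_n))$, where $\varphi$ ranges over its homomorphisms to $H$. Such a relation is \emph{definable}. Definable relations are $\Gamma$-invariant. We use them as constraints in plane drawings, with the understanding that each is replaced by its gadget.

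A \emph{definable graph} is a symmetric and irreflexive definable binary relation. If $M$ is a definable graph, then \PHOM{M} reduces to the problem for $H$ by replacing each edge with the gadget. This is the indicator construction of~\cite{HN90}.

A sequence of vertices of $H$ is \emph{definable} if its $\Gamma$-orbit is a definable relation. This property is preserved when the sequence is rotated or reversed, or when an entry is deleted or doubled. A \emph{side} of a sequence is a pair of cyclically consecutive entries.

\subsection{Gluing}\label{sec:gluing}

Let $(Z,P)$ and $(Z,P')$ be definable sequences with a common initial segment $Z$. Reflect the second gadget and identify the two copies of $Z$. We call this \emph{gluing along $Z$}. The terminals of the new gadget correspond, in cyclic order, to the last entry of $Z$, then $P$, then the first entry of $Z$, then the reverse of $P'$. The possible images are
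\begin{equation}\label{eq:glue}
\gamma(Z,P)\quad\text{together with}\quad\gamma\delta P',\qquad\text{where }\gamma\in\Gamma\text{ and }\delta\in\Gamma_Z.
\end{equation}
In particular, the new sequence is definable if $\Gamma_Z$ fixes every entry of $P'$.

\subsection{Sources of hardness}

We use the following known cases.

\begin{theorem}[\cite{GJS76,MS09}]\label{thm:known}
\PHOM{H} is NP-complete if $H$ is an odd cycle (including $K_3$) or a subcubic graph of girth~$5$.
\end{theorem}

\begin{lemma}\label{lem:apex}
Let $\Lambda$ be a non-empty definable graph in which the neighbourhood of every non-isolated vertex induces a cycle of the same odd length $m$. If the relation $\{(a,b,a,b) : ab\in\Lambda\}$ is definable, then $H$ is hard.
\end{lemma}

\begin{proof}
Let $G$ be a connected plane graph. Place in each face $f$ a vertex $h_f$ adjacent to all vertices of $f$. For each edge $xy$ of $G$ between distinct faces $f$ and $f'$, subdivide $xy$ by a vertex $x'$, and replace the edge $xx'$ by the given relation on $(x,h_f,x',h_{f'})$. Replace all other edges by $\Lambda$. In any homomorphism, all the $h_f$ have the same image, and each $x'$ has the same image as its $x$. So a homomorphism exists if and only if $G$ maps to a neighbourhood in $\Lambda$, that is, to $C_m$.
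\end{proof}

\begin{cor}\label{cor:ico}
The icosahedron is hard.
\end{cor}

\begin{proof}
Let $\Gamma$ be its automorphism group, and let $0,1,2,3,4$ be the cycle around a vertex. The $5$-wheel defines the orbit of this sequence. Only the identity fixes three consecutive entries. Gluing two copies along $(0,1,2)$ gives $(0,4,3,2,3,4)$. Gluing a third along $(2,3,4)$ gives $(0,4,3,2,1,0,4)$. Thus $(0,4,0,4)$ is definable. As $\Gamma$ is transitive on ordered edges, Lemma~\ref{lem:apex} applies.
\end{proof}

The next lemma deals with disjunctions. A \emph{bit} consists of an equivalence relation $\alpha$ on $V(H)$, two vertices $a,a'$, and a definable binary relation $\nu$ that is disjoint from $\alpha$ and contains $(a,a')$ and $(a',a)$.

\begin{lemma}\label{lem:or}
Let $(\alpha,a,a',\nu)$ and $(\beta,b,b',\mu)$ be bits, and let $R$ be a definable relation on $(x_1,x_2,x_3,y_1,y_2,y_3)$ with the following properties.
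\begin{itemize}
\item[(i)] In every tuple of $R$, the $x_i$ are all $\alpha$-equivalent or the $y_i$ are all $\beta$-equivalent.
\item[(ii)] $R$ contains every tuple of $\{a,a'\}^3\times\{b,b'\}^3$ in which the $x_i$ are all equal or the $y_i$ are all equal.
\end{itemize}
Then $H$ is hard.
\end{lemma}

\begin{proof}
The constraints $R(x_1,x_2,x_3,y,y',y')$, $R(x_6,x_5,x_4,y,y'',y'')$ and $\mu(y',y'')$ form a gadget with terminals $x_1,\ldots,x_6$. Since $y$ cannot be $\beta$-equivalent to both $y'$ and $y''$, the relation it defines satisfies (i) with the first bit in both roles. It also satisfies (ii). So we may assume that the two bits coincide.

We reduce from satisfiability of formulas whose variable--clause incidence graph is planar~\cite{L82}. After replacing each variable by a cycle of implications, we may assume that each variable occurs at most three times and each literal at most twice. Occurrences of the same sign are then consecutive around each variable.

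Replace each variable by a copy of $R$. Assign the sides $x_1x_2$ and $x_2x_3$ to its positive occurrences, and the sides $y_1y_2$ and $y_2y_3$ to its negative ones. Replace each clause with $k$ literals by vertices $c_0,\ldots,c_k$ and the constraint $\nu(c_k,c_0)$, and assign the sides $c_{i-1}c_i$ to its literals in cyclic order. For each occurrence, let $pq$ be its side at the clause and $rs$ its side at the variable, named so that $p,q,r,s$ are in cyclic order. Add a vertex $s'$ and the constraints $\nu(s,s')$ and $R(p,q,q,r,s',s')$. The result is planar.

Given a homomorphism, call a side \emph{active} if the images of its ends are not $\alpha$-equivalent. Every clause has an active side $pq$. By (i), $r$ and $s'$ then have equivalent images, so $rs$ is active. By (i) again, no variable has active sides of both signs. Hence the formula is satisfiable.

Conversely, take a satisfying assignment, and use only the values $a$ and $a'$. At each variable, give the values $a,a',a$ to the triple of the true literal and $a,a,a$ to the other triple. At each clause, let $c_0,\ldots,c_k$ change value exactly once, at a true literal. Give each $s'$ the value opposite to that of $s$. All constraints hold by (ii).
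\end{proof}

\section{Targets with a palette}\label{sec:palette}

A \emph{cell} is a non-empty set $W\subseteq V(H)$ such that each $\gamma W$, $\gamma\in\Gamma$, is equal to $W$ or disjoint from it. A cell is \emph{odd} if it contains a non-bipartite component of some definable graph. Single vertices are cells, and they are not odd.

\begin{defn}\label{def:splitting}
Let $W$ be a cell. Take a partition of $W$ into cells, called \emph{parts}, and a normal subgroup $K$ of the permutation group induced on $W$ by its stabiliser in $\Gamma$. Call the orbits of $K$ \emph{classes}. These data form a \emph{splitting} of $W$ if the following hold.
\begin{itemize}
\item[(S1)] $K$ is generated by permutations each of which moves vertices of only one part.
\item[(S2)] The stabiliser in $\Gamma$ of each part permutes the classes in that part through a group of order at most~$2$.
\item[(S3)] For all classes $O_1,\ldots,O_n$, the relation $\Gamma(O_1\times\cdots\times O_n)$ is defined by a gadget that can be built in time polynomial in $n$. We call this gadget a \emph{palette}.
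\end{itemize}
\end{defn}

\begin{theorem}\label{thm:palette}
If an odd cell has a splitting, then $H$ is hard or one of the parts is odd.
\end{theorem}

The basic case is $W=V(H)$, with $K$ trivial and singleton parts. Then only (S3) has to be checked, and the conclusion is that $H$ is hard. The general form is needed for targets with pieces that can be flipped or rotated independently.

We first record how palettes will be built. A pair $(a,b)$ of vertices, possibly equal, is a \emph{frame} if $\Gamma_{a,b}$ preserves every class and $\Gamma(\{a\}\times O\times\{b\})$ is definable for every class $O$.

\begin{lemma}\label{lem:frame}
Suppose that some definable sequence has three sides that are frames, and that the pointwise stabiliser of each of them fixes the whole sequence. Then (S3) holds. In particular, it holds if some pair $(x,x)$ is a frame.
\end{lemma}

\begin{proof}
Gluing a new copy of the sequence along a frame uses up one such side and creates two. So at most $n$ copies give a definable sequence with at least $n$ frames as sides. On the $i$-th of them, say $(a,b)$, attach the gadget for $\Gamma(\{a\}\times O_i\times\{b\})$. When the long sequence takes its image under $\gamma$, the middle terminal of this gadget ranges exactly over $\gamma O_i$. For the last statement, use the sequence $(x,x,x)$.
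\end{proof}

\subsection{Outline of the reduction}

With a palette in a face, we can confine the vertices of that face to certain subsets of $W$, called lists. We study a smallest list that carries a non-bipartite definable graph. Either it yields the disjunction of Lemma~\ref{lem:or}, or it behaves like a triangle. In the second case we reduce from planar $3$-colouring. The difficulty is that each face sees its lists through its own automorphism. We overcome this by separating the faces with paths that carry the colouring constraints and also force neighbouring faces to agree on the lists that matter.

\subsection{Lists}

Fix a splitting of an odd cell $W$. A set $L\subseteq W$ is a \emph{list} if there are a definable relation $R$ and classes $O_1,\ldots,O_n$ such that
\[
L=\{x : (x,w_1,\ldots,w_n)\in R\text{ for some }w_1\in O_1,\ldots,w_n\in O_n\}.
\]
Classes are lists, and lists are unions of classes. The intersection of two lists is a list. Since $K$ is normal, $\gamma L$ is a list whenever $L$ is a list and $\gamma W=W$. Finally, take an outerplanar graph, put a list on each vertex and a definable binary relation on each edge. Then the possible values of any one vertex form a list, because the gadgets of all the lists can be drawn in the outer face.

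Suppose that lists are prescribed for some vertices on a face $f$ of a plane graph. Draw their gadgets inside $f$, and join all the terminals standing for the $w_i$ to a single palette inside $f$. The resulting constraint is exactly this: there is $\gamma_f\in\Gamma$ such that each vertex with list $L$ is mapped into $\gamma_fL$. We say that the lists are \emph{imposed from $f$}. The same can be done along the boundary of a gadget, between two consecutive terminals.

There is a pair $(M,S)$ in which $M$ is a definable graph, $S$ is a list, and $M[S]$ is not bipartite. Indeed, take a non-bipartite component of some $M$ inside $W$ and a class meeting it, and let $S$ be the set of ends of the walks of a fixed large length starting in that class. Choose such a pair with $|S|$ minimum and, subject to this, with the odd girth of $M[S]$ minimum.

Then $M[S]$ contains a triangle. Otherwise, take a path with three edges, replace each edge by $M$, and impose the list $S$ on its four vertices from one side. This defines a symmetric irreflexive relation whose restriction to $S$ has a shorter odd cycle.

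If $S$ lies in one part, then that part is odd, as witnessed by the definable graph $\Gamma(M[S])$. \emph{From now on we assume that $S$ meets at least two parts}, and we prove that $H$ is hard.

Let $D$ be the graph on $S$ formed by the edges that lie in triangles of $M[S]$. Lists are from now on subsets of $S$. The words \emph{edge} and \emph{neighbour} refer to $D$ unless $M$ is mentioned. For lists $L$ and $L'$, let $L\circ L'$ be the set of vertices that form a triangle of $D$ with a vertex of $L$ and a vertex of $L'$. It is a list, and so is the neighbourhood $N(L)=L\circ S$. The choice of $S$ gives the following facts.
\begin{itemize}
\item[(F1)] If $L\ne S$ is a list, then $M[L]$ is bipartite.
\item[(F2)] If a list $L$ contains an edge, then $N(L)$ contains a triangle, so $N(L)=S$.
\item[(F3)] By (F2), every vertex of $S$ is in a triangle. So for a non-empty list $L$, the list $N(L)$ contains an edge, and $N(N(L))=S$.
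\end{itemize}
A list is \emph{independent} if it is non-empty and contains no edge.

\begin{lemma}\label{lem:three}
If $P$ is a maximal independent list, then $S$ is the disjoint union of $P$ and $N(P)$.
\end{lemma}

\begin{proof}
For a non-empty list $Q$, let $J(Q)=N(P)\circ N(Q)$. By (F3), each $p\in P$ has a neighbour in $N(Q)$. The third vertex of a triangle on this edge is in $N(P)$, so $p\in J(Q)$. By symmetry, $P\cup Q\subseteq J(Q)$. If no vertex of $J(Q)$ lies in $N(P)$, then $N(J(Q))\ne S$. In that case $J(Q)$ is independent by (F2), and so $J(Q)=P$.

Take first $Q=P$. A vertex of $J(P)\cap N(P)$ would give a triangle in $N(P)$, contrary to (F1). Hence $N(P)\circ N(P)=P$.

Now let $Q\subseteq S$ be a class disjoint from $N(P)$. Suppose that $w\in J(Q)\cap N(P)$, and let $wuu'$ be a triangle with $u\in N(P)$ and $u'\in N(Q)$. Then $u'\in N(P)\circ N(P)=P$, so $Q$ meets $N(P)$, a contradiction. Hence $Q\subseteq J(Q)=P$.
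\end{proof}

\subsection{Construction of a disjunction}

A list $U\ne S$ is \emph{twisted} if $M[U]$ contains an odd walk between two vertices of the same class.

\begin{lemma}\label{lem:twisted}
If $N(P)$ is twisted for some maximal independent list $P$, or if there is no independent list, then $H$ is hard.
\end{lemma}

\begin{proof}
We start with a construction used in both cases. Let $U$ be a non-empty list inside one part, such that the bipartite graph $M[U]$ has no isolated vertex. There is a class $O\subseteq U$ such that
\begin{equation}\label{eq:anchor}
\gamma O\cap O\ne\emptyset\quad\Longrightarrow\quad\gamma O=O\text{ and }\gamma U=U.
\end{equation}
Indeed, such a $\gamma$ preserves the part. By (S2), we may take for $O$ a class of $U$ that is moved by the stabiliser of the part, or any class of $U$ if none is moved.

Write $x\approx y$ if $M[U]$ contains an even walk from $x$ to $y$. Define
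\begin{align*}
\theta&=\Gamma(O\times O),\\
A&=\Gamma\{(x,u)\in O\times U : x\approx u\},\\
\nu&=\Gamma\{(x,y)\in O\times O : M[U]\text{ contains an odd walk from $x$ to $y$}\}.
\end{align*}
The relation $\theta$ is defined by a palette. The other two are defined by long paths with lists imposed from one side. By~\eqref{eq:anchor}, each $x\in O$ has $\theta(x)=O$ and $A(x)=\{u\in U : u\approx x\}$. Also by~\eqref{eq:anchor}, the translates of the restriction of $\approx$ to $O$ form an equivalence relation $\alpha$ on $\Gamma O$. We extend it to $V(H)$ by singletons. It is disjoint from $\nu$. Hence any $a,a'\in O$ joined by an odd walk in $M[U]$ give a bit.

A \emph{$U$-fan} from $z$ to $(x_1,x_2,x_3)$ consists of new vertices $u_1,u_2,u_3$ with the constraints $M(z,u_i)$ and $A(x_i,u_i)$, together with $\theta(x_1,x_2)$ and $\theta(x_2,x_3)$. It can be drawn with $z,x_1,x_2,x_3$ on the boundary. When $x_1\in O$, it says that each $x_i$ is in $O$ and that $z$ has an $M$-neighbour $u_i\in U$ with $u_i\approx x_i$. If moreover $z\in U$, then the $x_i$ are $\alpha$-equivalent.

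\medskip
\emph{Case 1: $N(P)$ is twisted.} Some $\kappa\in K$ maps a component $C$ of $M[N(P)]$ to itself and exchanges its two colour classes. Then $C$ lies in one part. Otherwise each generator in (S1) would fix a vertex of $C$, and so would preserve both colour classes. Let $U$ be the union of the images of $C$ under $K$. It is a list: it consists of the ends of the walks of a fixed large length in $M[N(P)]$ starting in a class that meets $C$. Take $O$ as above, $a\in O\cap C$ and $a'=\kappa a$.

Build a triangle $zz'z''$ of $M$-constraints, a $U$-fan from $z$ to $(x_1,x_2,x_3)$, and a $U$-fan from $z'$ to $(y_1,y_2,y_3)$. Draw $z''$ on the boundary between $y_3$ and $x_1$. From there, impose $O$ on $x_1,y_3$ and $S$ on $z,z',z''$. We check the hypotheses of Lemma~\ref{lem:or}.

Up to an automorphism, a homomorphism respects these lists. Then $zz'$ is mapped to an edge of $D$. By Lemma~\ref{lem:three}, one of its ends is mapped into $N(P)$. This image has an $M$-neighbour in $U$, so it is in $U$. This gives (i).

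For (ii), a vertex $u\in C$ lies in a triangle $puu'$ with $p\in P$, and then $u'\in C$. We may assume that $u\approx a$ and $u'\approx a'$. If all the $y_i$ equal $a$, map $z,z',z''$ to $p,u',u$. This extends to both fans for all values of the $x_i$ in $\{a,a'\}$. The other cases are symmetric.

\medskip
\emph{Case 2: every class in $S$ contains an edge.} Let $x,y\in S$ be in different parts. By (F2), $x$ has a neighbour $\kappa y$ with $\kappa\in K$. By (S1), we may choose $\kappa$ fixing $x$. So $x$ and $y$ are adjacent.

Let $S_1$ be a non-empty intersection of $S$ with a part, let $S_2=S\setminus S_1$, and let $O_1\subseteq S_1$ be a class. The list $O_1\circ O_1$ contains $S_2$. It avoids $O_1$, since $O_1$ has no triangle. So $M[S_2]$ is bipartite by (F1), and $S_2$ therefore lies in one part. By symmetry $M[S_1]$ is bipartite. It follows that $S_2=O_1\circ O_1$ is a list, and likewise $S_1$ is a list.

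Apply the construction to $S_1$ and to $S_2$. We get classes $O$ and $O'$, and edges $aa'$ in $O$ and $bb'$ in $O'$ give two bits. From a single vertex $z$, take an $S_1$-fan to $(x_1,x_2,x_3)$ and an $S_2$-fan to $(y_1,y_2,y_3)$. Between $y_3$ and $x_1$, impose $O'$ on $y_3$, $S$ on $z$ and $O$ on $x_1$. Property (i) holds because, up to an automorphism, $z$ is mapped into $S_1$ or $S_2$. For (ii), if all the $x_i$ equal $a$, map $z$ to $a'$, which is adjacent to $a$, $b$ and $b'$. The other cases are symmetric.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:palette}}

By Lemma~\ref{lem:twisted}, we may assume that there is an independent list, and that $N(P)$ is not twisted for any maximal independent list $P$. Fix one such $P$. The quotient of $M[N(P)]$ by $K$ is bipartite, since an odd closed walk in it would lift to an odd walk between two vertices of one class. With Lemma~\ref{lem:three}, this gives a proper colouring $\chi:S\to\mathbb Z_3$ of $D$ that is constant on classes.

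Fix a triangle $c_0c_1c_2$ with $\chi(c_j)=j$, and let $N_j=N(Kc_j)$. This list avoids the colour $j$ and contains $c_{j+1}$ and $c_{j+2}$.

Let $\mathcal L$ be the family of lists that are minimal subject to containing an edge. Let $L\in\mathcal L$, and let $w$ form a triangle with an edge of $L$. By minimality, $L\subseteq N(Kw)$. So $L$ avoids exactly one colour. Let $\mathcal L_j$ be the set of members of $\mathcal L$ that avoid $j$.

\begin{lemma}\label{lem:link}
If $\delta\in\Gamma$ satisfies $\delta L=L$ for all $L\in\mathcal L$, then $\delta S=S$.
\end{lemma}

\begin{proof}
We have $\delta W=W$, so $U=S\cap\delta S$ is a list. It contains every member of $\mathcal L$. Suppose that $U\ne S$. Then $U$ has no triangle, so the non-empty list $U\circ U$ is disjoint from $U$. It thus contains no member of $\mathcal L$, and is independent. Let $P'$ be a maximal independent list containing it.

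By (F2), every vertex of a list $L\in\mathcal L$ is on an edge inside $L$. Hence $L\subseteq N(U\circ U)\subseteq N(P')$. Now take a class $O\subseteq N(P')$. By (F3), $N(O)$ contains some $L\in\mathcal L$. An edge of $L$ is the middle edge of a walk of length~$3$ from $O$ to $O$ inside $N(P')$. So $N(P')$ is twisted, a contradiction.
\end{proof}

We reduce from \PHOM{K_3}. Let $G$ be a connected plane graph with at least one edge. Give its vertices the list $S$, and perform the following steps.
\begin{enumerate}
\item Replace each edge $uv$ by three parallel paths $u,x_1,x_2,x_3,v$, one for each $i\in\mathbb Z_3$. On path $i$, give $x_1,x_2,x_3$ the lists $N_{i+2},N_i,N_{i+1}$.
\item Stretch each new vertex $x$, with list $N_j$, into a path $x,y,y',y'',x,y,y',y'',\ldots,x$ on distinct vertices. There is one group $y,y',y''$ for each $L\in\mathcal L_j$, and its three vertices get the list $L$. The copies of $x$ keep the list $N_j$. Call the resulting plane graph $G'$.
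\item In each face $f$ of $G'$, add for each boundary edge a new vertex with list $S$, adjacent to both ends of that edge. Impose from $f$ the lists of these new vertices and of all vertices on $f$. Replace the edges of $G'$ and the added edges by $M$.
\end{enumerate}
The result is a planar instance of polynomial size.

Let us examine the paths of Step~1 in terms of colours. On path $0$, the vertices $x_1,x_2,x_3$ have the colours $\{0,1\}$, $\{1,2\}$, $\{2,0\}$ available. If $u$ has colour $0$, they are forced to be $1,2,0$, and $v$ cannot have colour $0$. Every other pair of colours on $u,v$ extends by one of $(1,2,0)$, $(0,1,2)$ and $(0,1,0)$. By symmetry, path $i$ forbids exactly the pair $(i,i)$.

Suppose that $G$ is $3$-colourable. Extend a colouring to the paths of Step~1, and map every vertex of colour $j$, with all its copies, to $c_j$. In a group with list $L$, map $y$ and $y''$ to one neighbour in $L$ of the image of $x$, and map $y'$ to a neighbour in $L$ of that vertex. These exist by (F2). All edges of $G'$ are mapped to edges of $D$, so the map extends to the vertices of Step~3, with every $\gamma_f$ equal to the identity.

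Conversely, let $\varphi$ be a homomorphism, with automorphisms $\gamma_f$ for the faces of $G'$. Let $f$ and $f'$ be the faces on the two sides of one path, and let $\delta=\gamma_f^{-1}\gamma_{f'}$. The path has a group for every $L\in\mathcal L$, and $\gamma_f^{-1}\varphi$ sends its edge $yy'$ to an edge of $D$ inside $L\cap\delta L$. Thus $\delta W=W$, and $L\cap\delta L$ is a list containing an edge. By minimality, $\delta L=L$. By Lemma~\ref{lem:link}, $\delta S=S$.

After composing $\varphi$ with an automorphism, we may assume that one $\gamma_f$ is the identity. The dual of $G'$ is connected, so every $\gamma_f$ preserves $S$, $D$ and each member of $\mathcal L$. In particular, $\varphi$ maps $G'$ to $D$.

The list $N_j$ contains a member of $\mathcal L_j$, and hence so does $\gamma_fN_j$. The latter is the neighbourhood of a class, and it contains both colours other than $j$. So this class has colour $j$, and $\gamma_fN_j$ avoids $j$. Therefore each stretched path uses only the two colours available to the vertex it replaces. Its length is even, so its ends have the same colour. The paths of Step~1 now show that $\chi\circ\varphi$ is a proper $3$-colouring of $G$. This proves Theorem~\ref{thm:palette}.\qed

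\section{Precoloured graphs and signed graphs}\label{sec:applications}

Both proofs in this section use the basic case of Theorem~\ref{thm:palette}.

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
The group $\Gamma$ is trivial and the cell $V(H)$ is odd. A palette consists of isolated precoloured terminals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:signed}]
The \emph{switching graph} $\rho(H)$ has two \emph{lifts} $v_0,v_1$ of each vertex $v$. For each edge $uv$, it has the edges $u_iv_i$ with the sign of $uv$ and the edges $u_iv_{1-i}$ with the opposite sign. A signed graph has an s-homomorphism to $H$ if and only if it has a sign-preserving homomorphism to $\rho(H)$~\cite{BFHN17}. We work with the target $\rho(H)$. Let $\tau$ exchange the two lifts of every vertex, and let $\Gamma$ be the group of automorphisms that commute with $\tau$.

We first find a non-bipartite definable graph. If $H$ has an odd cycle, it can be switched so that all its edges have the same sign, and we take the edges of $\rho(H)$ of that sign. Otherwise $H$ is bipartite. It has an unbalanced cycle, as it does not map to an edge. Let $2k\ge4$ be the length of a shortest one. Join $x$ to $y$ when there is a walk of $2k-2$ positive edges from $x$ to $\tau y$. This relation is symmetric, and it is defined by a path whose last edge is the only negative one. It is irreflexive by the choice of $k$. The shortest unbalanced cycle lifts to a positive cycle of length $4k$ on which $\tau$ is the antipodal map. Every second vertex of this cycle gives a clique of order $2k$.

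It remains to build a palette. Choose one lift of each vertex of $H$. The chosen lifts induce a switched copy of $H$. Since $H$ is an s-core, the homomorphisms of this copy to $\rho(H)$ are the restrictions of the elements of $\Gamma$. So arbitrary lifts of distinct vertices, taken in order around a face of $H$, form a definable sequence. An element of $\Gamma$ that fixes a lifted edge pointwise induces the identity on $H$. As $H$ is connected, it is then the identity.

Let $ab$ be an edge and $w$ a vertex of $H$. Choose edges $ab=e_0,e_1,\ldots,e_n$ such that $e_{i-1}$ and $e_i$ are consecutive around a common end, and $w$ is in $e_n$ but not in $e_{n-1}$. This is possible because $H$ is connected and has a cycle. Glue successively the lifted triples $e_{i-1}\cup e_i$. Each step introduces one new terminal, whose lift we choose freely. So any lifts of $a,w,b$ form a definable sequence, and every lifted edge is a frame. Finally, a facial cycle of a block of $H$ lies on a face in a suitable embedding of $H$. It gives a definable sequence with at least three frames as sides, and Lemma~\ref{lem:frame} applies.
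\end{proof}

\section{Planar targets}\label{sec:planar}

We now prove Theorem~\ref{thm:main}. The bipartite case is clear, and the case where $H$ contains $K_4$ follows from the Four Colour Theorem. So let $H$ be planar, non-bipartite and $K_4$-free.

We may assume that $H$ is a \emph{core}, that is, all its endomorphisms are automorphisms. We may also assume that it is connected. Indeed, a component $H_1$ of the core is non-bipartite and maps to no other component. Joining a connected input to a copy of $H_1$ by a sufficiently long path therefore reduces \PHOM{H_1} to \PHOM{H}. Let $\Gamma$ be the full automorphism group of $H$.

\subsection{Decomposing the target}

For a node $t$ of a rooted tree-decomposition, let $V_t$ be its bag. Let $A_t$ be the intersection of $V_t$ with the bag of the parent, and let $A_t=\emptyset$ at the root. Let $W_t$ be the union of the bags of $t$ and its descendants, minus $A_t$.

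We use a rooted tree-decomposition of $H$, with a graph $X_t$ on each bag $V_t$, that has the following properties.
\begin{itemize}
\item[(T1)] $\Gamma$ acts on the rooted tree, with $\gamma X_t=X_{\gamma t}$.
\item[(T2)] Each $X_t$ contains $H[V_t]$, and is $K_1$, $K_2$, a cycle or a $3$-connected planar graph.
\item[(T3)] For each child $s$ of $t$, the set $A_s$ is a vertex or an edge of both $X_s$ and $X_t$. Each edge of $X_t$ that is not in $H$ is $A_t$ or one of these sets.
\item[(T4)] $V_t\ne A_t$, and $A_s\not\subseteq A_t$ for each child $s$ of $t$.
\end{itemize}
This is a rooted form of the block decomposition combined with Tutte's canonical decomposition of each block into cycles, bonds and $3$-connected graphs~\cite{T66,CE80}. To obtain it, attach a node for each cut vertex to the centre of the subtree of bags containing that vertex, in each block through it. Root the whole tree at its centre. Whenever a centre is an edge, subdivide it, using the intersection of the two bags. Then hang each non-root node $s$ from the highest node whose bag contains $A_s$, and delete the nodes with $V_s=A_s$, which have become leaves.

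Each $W_t$ is a cell, since distinct nodes of equal depth have disjoint sets $W_t$. In particular, an automorphism that fixes a vertex of $W_t$ fixes $t$.

By (T2) and (T3), $H$ is a subgraph of a graph obtained by pasting planar graphs along vertices and edges. These can all be drawn away from a chosen face of $X_t$. Using the core $H$ itself as a gadget, we conclude that \emph{the vertices around any face of $X_t$ form a definable sequence}.

Let $K^{t}$ be the group of automorphisms of $H$ that fix every vertex outside $W_t$.

\begin{lemma}\label{lem:local}
If $\gamma\in\Gamma$ fixes $A_t$ pointwise, then it fixes $t$ and agrees on $W_t$ with an element of $K^{t}$.
\end{lemma}

\begin{proof}
The map equal to $\gamma$ on $W_t$ and to the identity elsewhere is an endomorphism. Since $H$ is a core, it is an automorphism.
\end{proof}

An edge of $X_t$ is equal to $A_t$ or has an end in $W_t$. So its pointwise stabiliser fixes $t$. Call the edge \emph{free} if this stabiliser fixes $V_t$ pointwise, and a \emph{mirror edge} otherwise. Mirror edges occur only when $X_t$ is $3$-connected.

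In that case, by a theorem of Mani~\cite{M71}, $X_t$ is the graph of a convex polytope whose isometries realise all automorphisms of $X_t$. We project the polytope from its centroid onto a sphere. The group $G_t$ induced on $X_t$ by the stabiliser of $t$ becomes a finite group of isometries of the sphere. The fixed great circle of a reflection in $G_t$ is a \emph{mirror}. The ends of an edge are not antipodal, so the mirror edges are exactly the edges contained in mirrors.

\subsection{Cycles of mirror edges}

This is the only place where we use that $H$ is $K_4$-free.

\begin{lemma}\label{lem:mirror}
If the mirror edges of some $X_t$ contain a cycle, then $H$ is hard.
\end{lemma}

\begin{proof}
Write $X=X_t$. We first show that no mirror is a union of edges. Suppose that the mirror of $\sigma$ is one, and let $\gamma\in\Gamma$ induce $\sigma$. No edge crosses this mirror, so the $\sigma$-invariant set $A_t$ lies on it. Let $Y$ consist of the vertices of $X$ in one open hemisphere, together with $W_s$ for each child $s$ such that $A_s$ meets this hemisphere. All neighbours of $Y$ outside $Y$ lie on the mirror. The map equal to $\gamma$ on $Y$ and to the identity elsewhere is thus a non-injective endomorphism, which is impossible.

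Hence there are at least two mirrors. They cut the sphere into \emph{chambers}. A point on two or more mirrors is a \emph{corner}, and an arc of a mirror between consecutive corners is a \emph{wall}. A wall is \emph{closed} if it is covered by edges of $X$, and \emph{open} otherwise.

The given cycle is a union of closed walls. Following the mirror of one of them, we reach a corner $p$ where a closed wall is continued by an open one. Let $m$ be the number of mirrors through $p$. The stabiliser of $p$ is dihedral of order $2m$. It does not contain the half-turn about $p$, so $m$ is odd, and the walls at $p$ are alternately closed and open. As $m\ge3$, the point $p$ is a vertex of $X$.

Let $pu$ be an edge starting along a closed wall $\omega$. Let $\Delta$ be a chamber on $\omega$, and let $r$ be the reflection in the other wall of $\Delta$ at $p$, which is open. Take a curve that starts next to $pu$, runs inside $\Delta$ to an uncovered point of the open wall, and continues along its own image under $r$. We choose it to avoid vertices. It crosses only free edges. Gluing the faces that it meets shows that $(u,ru)$ is definable. The orbit of this pair is a definable graph $\Lambda$, which contains an $m$-cycle around $p$.

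If $t$ is not the root, then $A_t$ is invariant under a rotation of order $m$ about $p$. So it consists of $p$ or its antipode. In that case all mirrors pass through $p$, and $u$ is neither a corner nor in $A_t$. Thus $\Gamma_u$ always fixes $t$. If $u$ is not a corner, its stabiliser in $G_t$ has order~$2$. Then $\Lambda$ is a disjoint union of $m$-cycles, and Theorem~\ref{thm:known} applies.

So assume that $u$ is a corner. Then $t$ is the root and the chambers are triangles. We use the following classical facts~\cite{C73}. The angles of a chamber are $\pi/i,\pi/j,\pi/k$, where $(i,j,k)$ is $(2,2,n)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. The group generated by the reflections acts regularly on the chambers. Join a corner of a chamber to its reflection in the opposite wall, and take the orbit of this pair under that group. The resulting \emph{Wythoff graph} is $K_2$, a cycle, or the graph of a Platonic solid, of the cuboctahedron or of the icosidodecahedron.

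Here $G_t$ is generated by its reflections. Indeed, a non-trivial isometry preserving $\Delta$ would be a reflection whose mirror cuts $\Delta$, or a rotation of order~$3$, which requires the type $(2,2,2)$.

Every non-bipartite Wythoff graph other than the tetrahedron is hard. For odd cycles and the dodecahedron this is Theorem~\ref{thm:known}, and for the icosahedron it is Corollary~\ref{cor:ico}. The octahedron, the cuboctahedron and the icosidodecahedron are line graphs of $3$-edge-colourable cubic graphs, so their core is $K_3$.

A corner in the interior of an edge must be its midpoint. So there are two possibilities.
\begin{itemize}
\item The edge $pu$ is $\omega$. Then $\Lambda$ is a non-bipartite Wythoff graph, and we may assume that it is the tetrahedron. The type is then $(2,3,3)$, and the orbit of $pu$ is a cube.
\item The wall $\omega$ is half of $pu$. Then the orbit of $pu$ is a definable Wythoff graph of odd degree $m\ge3$. We may assume that it is the tetrahedron or the cube.
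\end{itemize}
Thus $X$ contains an orbit of edges that is a tetrahedron or a cube. In the case of a cube, $\Lambda$ consists of one or both of the tetrahedra formed by the diagonals of its squares.

The graph $X$ is not the cube itself. Otherwise, the elements of $G_t$ that preserve both colour classes of the cube are transitive on its edges. Fold the cube onto one edge $e$, and map each $W_s$ by an automorphism inducing such an element and sending $A_s$ into $e$. This is a non-injective endomorphism of $H$. A diagonal of a square that is an edge of $X$ has a tetrahedron as its orbit. So one of the following cases holds.

\medskip
\emph{Case 1: the orbit of an edge $ab$ of $X$ is a tetrahedron.} Redefine $\Lambda$ to be this orbit. As $H$ is $K_4$-free, $ab$ is not an edge of $H$. So $\{a,b\}=A_s$ for a child $s$. Let $y$ be a third vertex on a face of $X_s$ containing $ab$. The orbits $R_a$ of $(y,a)$ and $R_b$ of $(y,b)$ are definable. Since $\Gamma_y$ fixes $s$, both $R_a(y)$ and $R_b(y)$ are contained in $\Sigma=\{a,b\}$.

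\medskip
\emph{Case 2: a vertex $y$ of $X$ lies inside a square of the cube.} Let $\Sigma$ be the set of the four vertices of this square, and let $ab\in\Lambda$ be one of its diagonals. Take a chain of faces inside the square from $y$ to $a$, and glue them along edges that run inside the square. The stabilisers of $y$ and of these edges preserve the square. By~\eqref{eq:glue}, we get a definable relation $R_a$ with $a\in R_a(y)\subseteq\Sigma$. Define $R_b$ in the same way.

\medskip
In both cases, $\Lambda[\Sigma]$ is a matching, and the first coordinate of $R_a$ and $R_b$ ranges over $\Gamma y$. Take a wheel with rim $t_1,t_2,t_3,t_4$. Put $\Lambda$ on the rim edges, $R_a$ on the spokes to $t_1,t_3$, and $R_b$ on the spokes to $t_2,t_4$. The rim must be mapped onto a single edge of $\Lambda$, and $(a,b,a,b)$ is a possible image. Since $\Gamma$ is transitive on the ordered edges of $\Lambda$, Lemma~\ref{lem:apex} applies with neighbourhoods that are triangles.
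\end{proof}

\subsection{Construction of the palettes}

From now on, we assume that the mirror edges of each $X_t$ form a forest. By planar duality, any two faces of $X_t$ are then joined by a chain of faces in which consecutive faces share a free edge.

\begin{lemma}\label{lem:reach}
If $Z$ is a vertex or an edge of $X_t$ and $w\in W_t$, then $(Z,w)$ is definable.
\end{lemma}

\begin{proof}
Let $Z'$ also be a vertex or an edge of $X_t$. Glue a shortest such chain from a face containing $Z$ to a face containing $Z'$. We get a definable sequence in which each of $Z$ and $Z'$ appears as an entry or a side. This settles the case $w\in V_t$.

Otherwise $w\in W_s$ for a child $s$. By induction from the leaves, $(A_s,w)$ is definable. Take $Z'=A_s$ and glue along it. By~\eqref{eq:glue}, the images of $(Z,w)$ are the tuples $(\gamma Z,\gamma\delta w)$ with $\delta\in\Gamma_{A_s}$. By Lemma~\ref{lem:local}, we can take $\delta$ in $K^{s}$, and then $\delta$ fixes $Z$. So these tuples form the orbit of $(Z,w)$.
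\end{proof}

Call a node $t$ \emph{exceptional} if $X_t$ is $3$-connected and no definable sequence of vertices of $X_t$ has three sides that are free edges.

\begin{lemma}\label{lem:exceptional}
Let $t$ be exceptional. Then the mirror edges of $X_t$ form two disjoint paths $T_1,T_2$, each with at least one edge, that cover $V_t$. Every free edge joins $T_1$ to $T_2$. Each of the two paths is reversed by an element of $G_t$ that fixes the other pointwise. For every child $s$, the set $A_s$ lies in one of the paths.
\end{lemma}

\begin{proof}
Every face has at most two free edges. So the duals of the free edges form a path or a cycle through all faces, and $G_t$ acts faithfully on it. If it is a path, then $|G_t|\le2$ and the mirror edges form a spanning tree. All vertices then lie on one great circle, which is absurd.

So it is a cycle. The mirror edges form a spanning forest with two trees $T_1,T_2$, and the free edges are the edges between them. Each tree has an edge, because $X_t$ is $3$-connected.

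Glue all faces in order along all but one of the free edges. The resulting definable sequence consists of a segment visiting all of $T_1$ and a segment visiting all of $T_2$, joined by two sides that are free edges. Suppose that only the identity of $G_t$ fixes $T_1$ pointwise. Gluing two copies along the first segment then gives a definable sequence with four free sides, a contradiction. So $T_1$ lies on the mirror of a reflection, and hence is a path. The same holds for $T_2$. The reflection fixing one path preserves the other and cannot fix it pointwise, so it reverses it.

Finally, suppose that $A_s=\{c,d\}$ is a free edge, and take $w\in W_s$. The sequence $(c,w,d)$ is definable by Lemma~\ref{lem:reach}. An automorphism that fixes $w$ and one of $c,d$ also fixes the other. Gluing two copies along $(c,w)$, and a third along $(w,d)$, shows that $(w,c,d,c,d)$ is definable. Deleting $w$ leaves four free sides, a contradiction.
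\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:main}}

The cell $V(H)$, which belongs to the root, is odd. Choose a node $t$ of maximum depth such that $W_t$ is odd.

Partition $W_t$ into the single vertices of $V_t\setminus A_t$ and the sets $W_s$ for the children $s$ of $t$. Call these the \emph{standard parts}. None of them is odd. Let $K$ be the group generated on $W_t$ by the groups $K^{s}$ of the children. It is normalised by the stabiliser of $t$, and (S1) holds. The stabiliser of $W_s$ preserves $A_s$, which has at most two elements, so (S2) follows from Lemma~\ref{lem:local}.

Let $Z$ be a vertex or an edge of $X_t$. Since each $K^{s}$ fixes $Z$, the orbit of $(Z,w)$ is $\Gamma(\{Z\}\times Kw)$, and this relation is definable by Lemma~\ref{lem:reach}. If $\Gamma_Z$ fixes $V_t$ pointwise, then it preserves every class by Lemma~\ref{lem:local}. In that case $Z$ is a frame, where a vertex $x$ is read as the pair $(x,x)$.

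\medskip
\emph{Case 1: $t$ is not exceptional.} If $|V_t|\le2$, then any vertex of $V_t\setminus A_t$ is a frame. Otherwise, some definable sequence in $V_t$ has three free sides; when $X_t$ is a cycle, take the cycle itself. In both situations Lemma~\ref{lem:frame} gives (S3). By Theorem~\ref{thm:palette}, $H$ is hard.

\medskip
\emph{Case 2: $t$ is exceptional.} We apply Theorem~\ref{thm:palette} twice. For $i=1,2$, let $B_i$ be the union of $V(T_i)\setminus A_t$ and of the sets $W_s$ for the children $s$ with $A_s\subseteq V(T_i)$. By Lemma~\ref{lem:exceptional}, the non-empty sets among $B_1,B_2$ are cells that partition $W_t$.

Let $K'$ be the group induced on $W_t$ by the automorphisms that fix $t$ and preserve each path. It has index at most~$2$ in the group induced by the stabiliser of $t$, so it is normal. Let $F_1$ be the group of automorphisms that fix $t$ and fix $V(T_2)\cup B_2$ pointwise, and define $F_2$ symmetrically. By Lemmas~\ref{lem:exceptional} and~\ref{lem:local}, $F_i$ contains an element that reverses $T_i$. It also contains each $K^{s}$ with $W_s\subseteq B_i$. By Lemma~\ref{lem:local} again, $K'$ is the product of the groups induced by $F_1$ and $F_2$. So (S1) holds for $K'$ and the parts $B_i$. Condition (S2) holds because the stabiliser of $B_i$ induces $K'$.

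For (S3), take $x\in V_t\setminus A_t$, say in $T_2$, and an edge $Z$ of $T_1$. For $w\in W_t$, glue $(Z,x)$ and $(Z,w)$ along $Z$. This gives a definable relation $R$, with first coordinate in $\Gamma x$, such that $R(x)=\Gamma_x\Gamma_Zw$. Both $\Gamma_x$ and $\Gamma_Z$ induce subgroups of $K'$, and they contain $F_1$ and $F_2$ respectively. So $R(x)=K'w$, and $x$ is a frame for $K'$. By Lemma~\ref{lem:frame} and Theorem~\ref{thm:palette}, $H$ is hard or some $B_i$ is odd.

Suppose that $B_i$ is odd. Split it into its standard parts, with the restriction of $K$. Conditions (S1) and (S2) hold as before. Some end $x$ of $T_i$ is not in $A_t$. Otherwise $T_i$ would be the edge $A_t$, and $B_i$ would be empty by (T4). The group $\Gamma_x$ fixes $t$ and fixes $T_i$ pointwise. By Lemma~\ref{lem:local}, it preserves every class in $B_i$. So $x$ is a frame for this splitting, and Lemma~\ref{lem:frame} gives (S3). No standard part is odd, so $H$ is hard by Theorem~\ref{thm:palette}.\qed

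\section{Concluding remarks}

Theorem~\ref{thm:main} applies equally to every target whose core is planar. For other targets, Theorem~\ref{thm:palette} gives a necessary condition for tractability. Unless P${}={}$NP, a non-bipartite graph $H$ for which \PHOM{H} is polynomial-time solvable has no palette for its single vertices. Theorem~\ref{thm:ext} shows that this tractability never survives precolouring.

The classification of planar signed targets remains incomplete, as Theorem~\ref{thm:signed} restricts their symmetries. The argument of Section~\ref{sec:planar} does not transfer directly. An automorphism of $\rho(H)$ may exchange the lifts of one vertex of a $2$-cut while fixing the lifts of the other, and then (S2) can fail. It is natural to ask whether the only tractable connected simple planar s-cores are, up to switching, $K_1$, $K_2$, the all-positive $K_4$ and the all-negative $K_4$.

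\end{document}
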